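\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Equations without the Ambrosetti--Rabinowitz condition]{Nonexistence and existence for superlinear Schr\"odinger and Kirchhoff equations \\ without the Ambrosetti--Rabinowitz condition}
\author{Claude}
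\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Ambrosetti--Rabinowitz condition cannot be omitted from the existence theory of superlinear subcritical equations. For the Laplacian and all fractional Laplacians, on every smooth bounded domain and on $\R^N$ with a positive bounded potential, we construct an odd nonlinearity $f(x,u)$, pinched between two multiples of a subcritical power, for which zero is the only solution. For positive solutions on bounded domains, the Brezis--Turner growth turns out to be the exact threshold. In the opposite direction we prove that, for the Laplacian on any smooth bounded domain, no such condition is needed when $|\nabla_xf|\le C(1+|f|)$, in particular when $f$ is autonomous. A corresponding existence theorem holds for the Kirchhoff equation in dimension three.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
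\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and results}

\subsection{Overview}
This paper deals with the solvability of the Kirchhoff equation
\begin{equation}\label{K}\tag{K}
\left\{
\begin{aligned}
&\Big(a+b\int_{\R^N}|(-\Delta)^{\frac\al2}u|^2dx\Big)(-\Delta)^\al u+V(x)u=f(x,u)&&\text{in }\Omega,\\
&u\in H^\al(\R^N),\qquad u=0&&\text{in }\R^N\setminus\Omega,
\end{aligned}
\right.
\end{equation}
where $a>0$, $b\ge0$, $\al\in(0,1]$, $N\ge2$ and $N>2\al$. The choice $a=1$, $b=0$ gives the Schr\"odinger equation
\begin{equation}\label{S}\tag{S}
(-\Delta)^\al u+V(x)u=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega .
\end{equation}
If $f$ is $o(t)$ at zero, and superlinear and subcritical at infinity, the energy of \eqref{S} has the mountain pass geometry. For $\al=1$ and bounded $\Omega$, Ambrosetti and Rabinowitz \cite{AR} found a nontrivial solution, and infinitely many for odd $f$, under the further hypothesis
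\begin{equation}\label{AR}\tag{AR}
0<\vartheta F(x,t)\le tf(x,t)\quad\text{for large }|t|,\qquad F(x,t):=\int_0^tf(x,s)\,ds,
\end{equation}
with $\vartheta>2$. When $b>0$ one usually asks for $\vartheta>4$. This hypothesis makes Palais--Smale sequences bounded.

An extensive literature aims at removing \eqref{AR}. Usually another structural condition takes its place, such as the monotonicity of $f(x,t)/|t|$ or a condition on $tf-2F$; see for instance \cite{CM,Je,LW,MS}. Without any such condition, the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je} solves the problem on a bounded domain with right-hand side $\lambda f$ for \emph{almost every} $\lambda>0$ \cite{SZ}. Reaching $\lambda=1$ takes more information. Liu, Squassina and Zhang \cite{LSZ}, whose work is our starting point, found ground states of \eqref{K} in $\R^N$, with $N<4\al$ and critical growth, assuming neither \eqref{AR} nor monotonicity. They pass to $\lambda=1$ through the Poho\v zaev identity, for $f$ independent of $x$ and under a bound on $x\cdot\nabla V$. Related hypotheses appear in \cite{AP,CT,LY}. Behind all these works lies one question.

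\begin{center}
\emph{Does a superlinear subcritical problem always have a nontrivial solution?}
\end{center}

For $\al=1$, a priori estimates give a positive answer in some cases. Brezis and Turner \cite{BT} treat all nonnegative superlinear $f$ with $f=o(t^{(N+1)/(N-1)})$. Gidas and Spruck \cite{GS} treat $f$ asymptotic to a power. De Figueiredo, Lions and Nussbaum \cite{FLN} treat autonomous $f$ in the whole subcritical range, but they need a convexity assumption on $\Omega$ or a further condition on $f$; see also Lions' survey \cite{Li}. On the negative side, the abstract monotonicity trick can fail at single values of the parameter (see \cite{Je}), and Souplet \cite{So} showed that the Brezis--Turner exponent is optimal for the boundedness of very weak solutions. Neither fact yields an equation without solutions. As far as we know, the question has remained open, even for autonomous $f$ on general domains.

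We answer it in the negative for general $f(x,u)$. For autonomous $f$ and the Laplacian we answer it in the affirmative on every smooth bounded domain.

\subsection{Main results}

\subsubsection{Assumptions on $\Omega$ and $V$}
We always suppose that
\begin{itemize}
\item[(V)] $V\in L^\infty(\Omega)$ and $V\ge0$; either $\Omega$ is a bounded smooth domain, or $\Omega=\R^N$ and $\inf V>0$.
\end{itemize}

\subsubsection{Assumptions on $f$}
Let $2^*_\al:=2N/(N-2\al)$. All limits are uniform in $x$. The question concerns the nonlinearities for which
\begin{itemize}
\item[(f$_1$)] $f\in C(\overline\Omega\times\R)$ and $f(x,t)/t\to0$ as $t\to0$;
\item[(f$_2$)] $f(x,t)/|t|^{2^*_\al-1}\to0$ as $|t|\to\infty$;
\item[(f$_3$)] $f(x,t)/t\to+\infty$ as $|t|\to\infty$.
\end{itemize}

\begin{theorem}\label{T1}
Assume {\rm(V)} and let $\frac N{N-2\al}<p<2^*_\al-1$. There are $C,\eps>0$ and a continuous function $f_0(x,t)$, odd and nondecreasing in $t$, with
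$$
t^p\le f_0(x,t)\le Ct^p\qquad\text{for all }x\in\overline\Omega,\ t\ge0,
$$
such that $u=0$ is the only weak solution of \eqref{S} with $f=f_0$. The same conclusion holds for every continuous $f$ with $|f-f_0|\le\eps\min\{1,|t|^p\}$.
\end{theorem}

Sign-changing solutions are excluded too, so the conclusions of both the mountain pass theorem and its symmetric version fail. The function $f_0$ equals $|t|^{p-1}t$ for small $|t|$. By uniform approximation one may therefore take $f=|t|^{p-1}t+g(x,t)$ with $g$ odd in $t$ and of class $C^\infty$. On a bounded domain the energy has no bounded Palais--Smale sequence at any nonzero level, and $\lambda=1$ is an exceptional value for the monotonicity trick.

For positive solutions we find the exact growth at which existence breaks down. Part (i) below is the theorem of \cite{BT} when $\al=1$. The new statement is (ii).

\begin{theorem}\label{T2}
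Assume {\rm(V)} with $\Omega$ bounded, and set $p_*:=\frac{N+\al}{N-\al}$.
\begin{itemize}
\item[\rm(i)] If $f$ satisfies {\rm(f$_1$)} and {\rm(f$_3$)}, $f\ge0$ for $t\ge0$, and $f=o(t^{p_*})$ as $t\to+\infty$, then \eqref{S} has a positive solution.
\item[\rm(ii)] For every $q\in(1,p_*)$ there are $\eps,C>0$ and a function $f$ satisfying {\rm(f$_1$)--(f$_3$)}, with $\eps t^q\le f(x,t)\le\eps t^q+Ct^{p_*}$ for $t\ge0$, such that \eqref{S} has no positive solution.
\end{itemize}
\end{theorem}

These examples vary faster and faster in $x$ as $t$ grows. For $\al=1$ we show that some behaviour of this kind is necessary. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. For $t\ge0$ we consider the conditions
\begin{itemize}
\item[(f$_1'$)] $f$ is continuous, and $-Ct\le f(x,t)\le\lambda t$ for small $t$, where $0\le\lambda<a\lambda_1$;
\item[(f$_3'$)] either $b=0$ and $\liminf_{t\to\infty}f(x,t)/t>a\lambda_1$, or $b>0$, $N=3$ and $f(x,t)/t^3\to\infty$;
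\item[(f$_4$)] $\nabla_xf$ is continuous and $|\nabla_xf|\le C(1+|f|)$; if $b>0$, the same holds for $D_x^2f$.
\end{itemize}

\begin{theorem}\label{T3}
Let $\al=1$, $V=0$, and let $\Omega\subset\R^N$, $N\ge3$, be a bounded smooth domain. Assume {\rm(f$_1'$)}, {\rm(f$_2$)}, {\rm(f$_3'$)} and {\rm(f$_4$)} for $t\ge0$. Then \eqref{K} has a positive solution.
\end{theorem}

Condition (f$_4$) is void for autonomous $f$. Thus the existence theorem of \cite{FLN} holds with no condition on the shape of $\Omega$ and no structural condition on $f$. Since $f$ may change sign, a smooth potential can be absorbed into it. We do not know whether Theorem \ref{T1} has a counterpart for $b>0$, or Theorem \ref{T3} for $\al<1$.

\subsection{Main difficulties}
The first difficulty is that a counterexample is necessarily unstable: on a bounded domain, solutions reappear when $f$ is multiplied by almost any positive constant. The balance we need is visible in an explicit case. Let $\al=1$, $V=0$, $p>N/(N-2)$, $m=2/(p-1)$, and for $t\ge0$ let
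$$
f(x,t)=m\,t^p\big(N-(m+2)\min\{1,|x|^2t^{p-1}\}\big).
$$
This function is comparable to $t^p$ and nonincreasing in $|x|$. Hence positive solutions of \eqref{S} in a ball centred at $0$ are radial \cite{GNN}. But the regular radial solutions with $u(0)>0$ are exactly the functions $(s+|x|^2)^{-m/2}$, $s>0$, and these never vanish.

In general we build an ordered family of solutions of a forced equation which increases to a singular function. We call the corresponding nonlinearity a \emph{trap}. If the field acting on a trap is below a threshold, sweeping downwards shows that the trap is inactive. If it is above the threshold, sweeping upwards shows that the solution is unbounded.

The second difficulty is to exclude all solutions, with no help from symmetry or positivity. We place traps on finer and finer lattices, with increasing thresholds, and descend through the scales by induction. For Theorem \ref{T2} one trap at a boundary point is enough. Singular sources supported in a boundary cone come from \cite{So}, and the weighted Lebesgue spaces we use are those of \cite{QS}.

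The third difficulty is that, in Theorem \ref{T3}, the nonlinearity has no scaling limit and moving planes are not available near the boundary. We use the Morse index instead. An estimate for stable solutions shows that the Dirichlet energy can concentrate at two points at most, and a dilation about these points gives a contradiction. The estimate adapts the test function $|\nabla u|-\partial_\nu u$ and the Hessian bound of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, which build on \cite{SZu}. Stability estimates were applied to solutions of finite index, for supercritical equations, in \cite{FZ}.

The letters $C$ and $c$ stand for positive constants that may change from line to line. Section 2 contains the linear estimates. In Section 3 we construct the nonlinearities of Theorems \ref{T1} and \ref{T2}. In Sections 4 and 5 we find and bound approximate solutions for Theorem \ref{T3}. The proofs are completed in Section 6.

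\section{Variational setting}

Weak solutions of \eqref{K} are the critical points of
$$
I(u)=\frac a2[u]^2+\frac b4[u]^4+\frac12\int_\Omega Vu^2dx-\int_\Omega F(x,u)\,dx,\qquad [u]:=\|(-\Delta)^{\frac\al2}u\|_2,
$$
among the functions in $H^\al(\R^N)$ that vanish outside $\Omega$. We write $f(u)$ for $f(\cdot,u(\cdot))$, and $u^\pm=\max\{\pm u,0\}$. Under (f$_2$) and either (f$_1$) or (f$_1'$), weak solutions are bounded and continuous, by the usual Brezis--Kato iteration and elliptic regularity.

Let $L=(-\Delta)^\al+V$, and let $G$ denote both $L^{-1}$ and its kernel. Set $\delta(x)=\dist(x,\R^N\setminus\Omega)$, so that $\delta=\infty$ if $\Omega=\R^N$. If $\Omega$ is bounded, then
\begin{equation}\label{green}
G(x,y)\asymp|x-y|^{2\al-N}\frac{\delta(x)^\al\delta(y)^\al}{(|x-y|+\delta(x)+\delta(y))^{2\al}},
\end{equation}
and $G:L^\infty(\Omega)\to C(\overline\Omega)$ is compact. For constant $V$, \eqref{green} follows by integrating the two-sided heat kernel bounds of \cite{CKS,Zh}. The general case follows by comparison.

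For $\ell>0$ put $G_\ell=(L+\ell^{-2\al})^{-1}$. Its kernel is at most $\min\{G(x,y),K_\ell(x-y)\}$, where $K_\ell=\ell^{2\al-N}K_1(\cdot/\ell)$ is the kernel of $((-\Delta)^\al+\ell^{-2\al})^{-1}$ in $\R^N$. The function $K_1$ is positive, radial and decreasing, it has integral $1$, and it is comparable to $|x|^{2\al-N}$ on bounded sets. If $\Omega=\R^N$, then $G$ lies between two kernels $K_\ell$. In both cases of (V), therefore,
\begin{equation}\label{green2}
\begin{aligned}
&0<G(x,y)\le K(x-y)\le C|x-y|^{2\al-N},\\
&G(x,y)\ge c|x-y|^{2\al-N}\quad\text{if }|x-y|\le\min\{1,\delta(x)/2\},
\end{aligned}
\end{equation}
with $K$ radial, nonincreasing and integrable. In particular $\|G1\|_\infty<\infty$.

\begin{lemma}[Weighted estimates]\label{weighted}
Let $\Omega$ be bounded and set $|\phi|_q:=(\int_\Omega|\phi|^q\delta^\al)^{1/q}$. If $0\le\phi\in L^\infty(\Omega)$ and $1\le q<p_*$, then
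$$
|G\phi|_q\le C|\phi|_1,\qquad\|G\phi\|_\infty^{p_*}\le C|\phi|_1^{p_*-1}\|\phi\|_\infty,\qquad G\phi\ge c|\phi|_1\delta^\al .
$$
\end{lemma}
\begin{proof}
By \eqref{green}, the kernel $H(x,y)=G(x,y)/\delta(y)^\al$ satisfies
$$
c\,\delta(x)^\al\le H\le C|x-y|^{\al-N},\qquad H\delta(x)^\al\le C|x-y|^{2\al-N}.
$$
The lower bound is the third estimate. Since $(q-1)(N-\al)<2\al$, we have $\sup_y|H(\cdot,y)|_q<\infty$, and Minkowski's inequality gives the first. For the second, optimize $G\phi\le C(r^{2\al}\|\phi\|_\infty+r^{\al-N}|\phi|_1)$ over $r>0$.
\end{proof}

\begin{lemma}[Lattice sums]\label{lattice}
Let $K\ge0$ be radial, nonincreasing and integrable. For $z\in s\Z^N$ let $\phi_z\ge0$ vanish outside $B(z,s/4)$ and satisfy $\int\phi_z\le\mathfrak m$. Then, for every $x$,
$$
\sum_{|z-x|\ge s/2}K*\phi_z(x)\le C_N\,\mathfrak m\,s^{-N}\|K\|_1 .
$$
\end{lemma}
\begin{proof}
Each term is at most $\mathfrak mK((x-z)/2)$. The number of $z$ with $s/2\le|z-x|\le2r$ is at most $C(r/s)^N$. This proves the claim when $K$ is the characteristic function of a ball. The layer cake formula gives the general case.
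\end{proof}

\begin{lemma}[Uniform continuity]\label{modulus}
Given $\ell_0,\eta>0$, there is $c_1>0$ with the following property. If $0<\ell\le\ell_0$, $|\phi|\le\ell^{-2\al}$, $v=G_\ell\phi$ and $v(x_0)\ge2\eta$, then $B(x_0,c_1\ell)\subset\Omega$ and $v\ge\eta$ in this ball.
\end{lemma}
\begin{proof}
We have $|v|\le1$. If $\Omega$ is bounded, use $G\le C\delta(x)^\al|x-y|^{\al-N}$ for $|x-y|\le T\ell$ and the bound by $K_\ell$ elsewhere. This gives, for every $T>0$,
$$
|v(x)|\le C\big(T\delta(x)/\ell\big)^\al+\int_{|y|>T}K_1 .
$$
Hence $\delta(x_0)\ge c\ell$. Moreover $|(-\Delta)^\al v|\le(2+\ell_0^{2\al}\|V\|_\infty)\ell^{-2\al}$ in $\Omega$. We conclude by the interior H\"older estimate (see \cite{RS} for $\al<1$) applied to $v(x_0+\ell\,\cdot)$.
\end{proof}

\section{The perturbed nonlinearity}

\subsection{Interior traps}\label{interior}
Let $p$ be as in Theorem \ref{T1} and $m=2\al/(p-1)$. Then $mp=m+2\al<N$. By \eqref{green2} and scaling, there is $C_0$ such that, for all $z\in\R^N$, $\rho>0$ and $\tau\in[0,\infty]$,
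\begin{equation}\label{pot}
G\Big[\min\Big\{\Big(\frac\rho{|\cdot-z|}\Big)^{mp},\tau\Big\}\Big](x)\le C_0\rho^{2\al}\min\Big\{\Big(\frac\rho{|x-z|}\Big)^m,\tau^{1/p}\Big\}.
\end{equation}
Fix an integer $R\ge2$ with $R^m\ge8$, and set
$$
h_k=h_0R^{mk},\qquad\ell_k=h_k^{-1/m},\qquad\text{so that}\quad h_k^{p-1}=\ell_k^{-2\al}.
$$
We fix $h_0\in(0,1)$ so small that
\begin{equation}\label{h0}
C_*\|G1\|_\infty h_1^p\le h_0/4,\qquad C_*:=2^p+2 .
\end{equation}
Two more small parameters are chosen in Section \ref{proof1}: first $\sigma$, and then $\rho\ll\sigma$. The sets
$$
\Lambda_k=\{z\in\Omega\cap\sigma\ell_k\Z^N:\ \delta(z)\ge\sigma\ell_k\}\quad(k\ge0),\qquad\Lambda_{-1}=\emptyset,
$$
increase with $k$. We say that $z\in\Lambda_k\setminus\Lambda_{k-1}$ has \emph{generation} $k$. For such $z$ and for $\tau\ge0$ we put
$$
h_z=h_k,\qquad\mu_z(x)=\Big(\Big(\frac\rho{|x-z|}\Big)^{mp}-h_z^p\Big)^+,\qquad U^z_\tau=h_z+G[\min\{\mu_z,\tau\}].
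$$
The support of $\mu_z$ is $S_z=\overline B(z,\rho\ell_k)$. For $x\in\Omega$, the function $U_\tau^z(x)$ is jointly continuous, and it is strictly increasing in $\tau$ because $\mu_z$ is unbounded. With the convention $\sup\emptyset=0$, the function
$$
T_z(x,t)=\sup\{\tau\ge0:\ U_\tau^z(x)\le t\}\in[0,\infty]
$$
is therefore continuous, and nondecreasing in $t$. For $t\ge0$ define
\begin{equation}\label{f0}
g_z(x,t)=\min\{\mu_z(x),T_z(x,t)\},\qquad f_0(x,t)=\max\Big\{t^p,\ \sup_zg_z(x,t)\Big\},
\end{equation}
and extend both as odd functions of $t$. Note that $g_z(x,t)=0$ if $|t|\le h_z$ or $x\notin S_z$.

\begin{lemma}[Growth]\label{growth}
If $\rho$ is small, then $f_0$ is continuous, nondecreasing in $t$, and $t^p\le f_0(x,t)\le Ct^p$ for $t\ge0$.
\end{lemma}
\begin{proof}
Let $0<\tau\le g_z(x,t)$ with $\tau<\infty$. Then $\mu_z(x)\ge\tau$ and $t\ge U_\tau^z(x)\ge h_z$. If $\tau\le h_z^p$, then $\tau\le t^p$. Otherwise put $r=\rho\tau^{-1/(mp)}$. We have $x\in B(z,r)\subset S_z$, and $\mu_z\ge\tau$ in $B(z,2^{-1/(mp)}r)$. By \eqref{green2},
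$$
t\ge c\,\tau r^{2\al}=c\rho^{2\al}\tau^{1/p}.
$$
Thus $g_z\le Ct^p$ with $C$ independent of $z$. In particular $g_z$ is finite and continuous. The supremum in \eqref{f0} is locally finite, since $h_k\to\infty$.
\end{proof}

\begin{lemma}[Trap lemma]\label{trap}
Let $u$ be bounded and continuous, and set $e_z:=u-G[g_z(u)]$.
\begin{itemize}
\item[\rm(i)] If $\max_{S_z}|e_z|<h_z$, then $g_z(u)\equiv0$.
\item[\rm(ii)] Neither $\min_{S_z}e_z>h_z$ nor $\max_{S_z}e_z<-h_z$ is possible.
\end{itemize}
\end{lemma}
\begin{proof}
The functions $\gamma^\pm=g_z(u^\pm)$ are bounded and nonnegative, and $u=e_z+G\gamma^+-G\gamma^-$. We claim that
\begin{equation}\label{down}
\max_{S_z}e_z<h_z\quad\Longrightarrow\quad\gamma^+\equiv0 .
\end{equation}
Let $\tau=\sup\gamma^+$. Then $\gamma^+\le\min\{\mu_z,\tau\}$, so $u<U_\tau^z$ on $S_z$. If $\tau>0$, compactness gives $\tau'\in(0,\tau)$ with $u\le U^z_{\tau'}$ on $S_z$. Hence $\gamma^+\le\tau'$, a contradiction. This proves \eqref{down}. Applied to $u$ and $-u$, it gives (i).

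Suppose that $\min_{S_z}e_z>h_z$. By \eqref{down} for $-u$ we have $\gamma^-\equiv0$. Since $\gamma^+$ is bounded and $\mu_z$ is not, there is a largest $\tau\ge0$ with $\gamma^+\ge\min\{\mu_z,\tau\}$. Then $u>U_\tau^z$ on $S_z$, so $u\ge U^z_{\tau'}$ on $S_z$ for some $\tau'>\tau$. Hence $\gamma^+\ge\min\{\mu_z,\tau'\}$, a contradiction. The other case is symmetric.
\end{proof}

\subsection{A boundary trap}\label{boundary}
Let $\Omega$ be bounded and $1<q<p_*$. We may assume that $0\in\partial\Omega$, with inner unit normal $e$. Fix $r_0>0$ such that the cone
$$
\Gamma=\{0<|x|\le r_0,\ x\cdot e\ge\tfrac34|x|\}
$$
lies in $\Omega$ and $\delta(x)\ge|x|/2$ on $\Gamma$. Take $\theta\in C(\Omega)$ with $0\le\theta\le|x|^{-N-\al}1_\Gamma$, and with $\theta=|x|^{-N-\al}$ where $|x|\le r_0/2$ and $x\cdot e\ge\frac9{10}|x|$. Set
$$
\theta_\tau(x)=\theta(x)\min\{1,(\tau|x|-1)^+\},\qquad\theta_\infty=\theta,\qquad k(x,t)=(1-t|x|^{N-\al})^+ .
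$$
Then $\theta_0=0$, and $\theta_\tau$ has compact support in $\Omega$ for finite $\tau$. There is $C_1$ such that, for bounded $\phi$,
\begin{equation}\label{mass}
u\ge G\phi,\quad0\le\phi\le\theta\,k(u)\qquad\Longrightarrow\qquad|\phi|_1\le C_1 .
\end{equation}
Indeed, if $\phi(x)>0$, then $x\in\Gamma$ and \eqref{green} gives
$$
|x|^{\al-N}>u(x)\ge c|x|^{\al-N}\int_{|y|\le|x|}\phi\,\delta^\al dy .
$$
Taking the supremum of $|x|$ over such points proves \eqref{mass}.

By Lemma \ref{weighted} there is $C_2$ such that $|\phi|_1\le C_1+2$ implies $|G\phi|_q\le C_2$. Fix $0\le\kappa\in C_c(\Omega)$ with $|\kappa|_1=1$. Fix $t_0$ so large that every continuous $u$ with $|u|_q\le C_2$ is smaller than $t_0$ somewhere in $\{\kappa>0\}$. For $\tau\in[0,\infty)$ and $\beta\in[0,1]$ we consider
\begin{equation}\label{leaf}
LU=\eps U^q+\theta_\tau k(U)+\beta\kappa\,(1-U/t_0)^+ .
\end{equation}
Solutions, subsolutions and supersolutions are understood to be nonnegative functions in $G(L^\infty)$.

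\begin{lemma}[An ordered family]\label{leaves}
Let $\eps>0$ be small.
\begin{itemize}
\item[\rm(i)] If $u_1$ is a subsolution of \eqref{leaf} with $|u_1|_q\le C_2$ and $u_2$ is a supersolution, then $u_1\le u_2$.
\item[\rm(ii)] There is a unique solution $U_{\tau,\beta}$ with $|U_{\tau,\beta}|_q\le C_2$. It depends continuously on $(\tau,\beta)$ in $C(\overline\Omega)$. At each point of $\Omega$ it is nondecreasing in $\tau$ and strictly increasing in $\beta$. Also $U_{0,0}=0$.
\item[\rm(iii)] If $\beta\ge\frac12$ and $\theta_\tau(x)>0$, then $U_{\tau,\beta}(x)\ge c|x|^{\al-N}$, with $c$ independent of $\tau$ and $\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $w=(u_1-u_2)^+$ and $\psi=\eps qu_1^{q-1}w$. The last two terms of \eqref{leaf} are nonincreasing in $U$, so $L(u_1-u_2)\le\psi$ on $\{w>0\}$. Testing with $(u_1-u_2-G\psi)^+$ gives $w\le G\psi$. By Lemma \ref{weighted} and H\"older's inequality, $|w|_q\le C\eps C_2^{q-1}|w|_q$. Hence $w=0$ for small $\eps$.

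(ii) Replace $\eps U^q$ in \eqref{leaf} by $\eps\min\{U,n\}^q/\max\{1,\eps|U|_q^q\}$. The right-hand side is then bounded, and Schauder's theorem gives a solution $U$. By \eqref{mass}, $|LU|_1\le C_1+2$, so $|U|_q\le C_2$. The denominator is thus $1$ if $\eps C_2^q\le1$. Lemma \ref{weighted} gives
$$
\|U\|_\infty^{p_*}\le C\big(\|U\|_\infty^q+\|\theta_\tau\|_\infty+1\big).
$$
So $U$ is bounded independently of $n$, locally uniformly in $\tau$, and it solves \eqref{leaf} for large $n$. Uniqueness and monotonicity follow from (i). Continuity follows from uniqueness and compactness. For $\beta'>\beta$, the difference $w=U_{\tau,\beta'}-U_{\tau,\beta}\ge0$ satisfies
$$
(L+C_\tau)w\ge(\beta'-\beta)\kappa(1-U_{\tau,\beta'}/t_0)^+\not\equiv0,
$$
and so it is positive in $\Omega$.

(iii) Write $U=U_{\tau,\beta}$ and $r=|x|>1/\tau$. If $r\ge r_0/8$, use $U\ge U_{0,1/2}>0$. Otherwise $\theta_\tau(y)=|y|^{-N-\al}$ on the ball $E=B(3re,r/4)$. If $k(U)\ge\frac12$ on at least half of $E$, then \eqref{green} gives
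$$
U(x)\ge G[\theta_\tau k(U)](x)\ge c\,r^{2\al-N}r^{-N-\al}r^N=c\,r^{\al-N}.
$$
If not, then $U\ge cr^{\al-N}$ on half of $E$. By \eqref{green}, the mean of $G(\cdot,y)$ over $E$ is at most $CG(x,y)$ for every $y$. Since $LU\ge0$, the mean of $U$ over $E$ is at most $CU(x)$, and the claim follows again.
\end{proof}

Let $W_\tau=U_{\tau,\beta(\tau)}$ with $\beta(\tau)=\frac{1+2\tau}{2+2\tau}\in[\frac12,1)$. This family is continuous and strictly increasing. For $x\in\Omega$ and $t\ge0$ define
\begin{equation}\label{fb}
T(x,t)=\sup\{\tau\ge0:W_\tau(x)\le t\},\qquad\Theta(x,t)=\theta_{T(x,t)}(x),\qquad f=\eps t^q+\Theta\,k .
\end{equation}
The function $\Theta$ is continuous. By Lemma \ref{leaves}(iii),
\begin{equation}\label{Theta}
\Theta(x,t)>0\quad\Longrightarrow\quad x\in\Gamma,\quad t\ge c|x|^{\al-N},\quad\Theta(x,t)\le|x|^{-N-\al}\le Ct^{p_*}.
\end{equation}
In particular, for bounded $t$, the function $\Theta$ vanishes near $\partial\Omega$. The odd extension of $f$ therefore satisfies (f$_1$)--(f$_3$) and the bounds of Theorem \ref{T2}(ii).

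\section{The perturbed functional}\label{perturbed}

In this section and the next, the hypotheses of Theorem \ref{T3} are in force. We need to control both the Morse index and the location of a mountain pass point. Results of this type are due to Lazer--Solimini \cite{LS} and Ghoussoub \cite{Gh}. We include a proof of the version we use.

\begin{lemma}[Mountain pass point]\label{MP}
Let $J$ be a $C^2$ functional on a Hilbert space which satisfies the Palais--Smale condition, with $J(0)=0$ and $J'(0)=0$. Let $\mathcal P$ be the set of paths from $0$ to $\{J<0\}$, and assume that $c:=\inf_{\gamma\in\mathcal P}\max J\circ\gamma\in(0,\infty)$. Let $\cC$ be the component of $0$ in $\{J<c\}$. Then $J\ge0$ on $\cC$, and $\partial\cC$ contains a critical point of Morse index at most one.
\end{lemma}
\begin{proof}
The open set $\cC$ is path connected, so $J\ge0$ on $\cC$. Every path in $\mathcal P$ meets $\partial\cC$, where $J=c$. Suppose that all points of the compact, possibly empty, set $\mathcal K=\partial\cC\cap\{J'=0\}$ have index at least two. Cover $\mathcal K$ by balls $B(v_i,r_i)$, $1\le i\le k$, such that on $B(v_i,4r_i)$ we have $J>0$ and $J''[e,e]\le-\beta\|e\|^2$ for all $e$ in a plane $E_i$, with $\beta>0$. Let $\chi_i$ be a continuous cut-off equal to $1$ on $B(v_i,2r_i)$ and supported in $B(v_i,3r_i)$. Fix $\eta>0$ with $k\eta\le r_i$ for all $i$.

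Take $\gamma\in\mathcal P$ with $\max J\circ\gamma<c+\eps$, and modify it as follows for $i=1,\dots,k$ in turn. The projection of $-\nabla J(\gamma(s))$ to $E_i$ is a plane curve, so it can be uniformly approximated by a curve that avoids the origin. Normalizing the latter gives continuous unit vectors $e(s)\in E_i$ with $\eta J'(\gamma(s))e(s)\le\eps/k$. Replace $\gamma$ by $\gamma+\eta\chi_i(\gamma)e$. By Taylor's formula, the final path satisfies $J<c+2\eps$. Where it lies in $\bigcup B(v_i,r_i)$, it satisfies $J<c+2\eps-\beta\eta^2/2$, which is less than $c$ for small $\eps$.

Choose $d>0$ such that these balls cover the $2d$-neighbourhood of $\mathcal K$. By the Palais--Smale condition there is $d'\in(0,d)$ such that $\|\nabla J(v)\|\ge d'$ whenever
$$
\dist(v,\partial\cC)\le d',\qquad|J(v)-c|\le d',\qquad\dist(v,\mathcal K)\ge d .
$$
Deform the path by the flow of $-\nabla J/(1+\|\nabla J\|)$ for time $d'$. The new path belongs to $\mathcal P$, so some flow line ends on $\partial\cC$. Along this line $c\le J<c+2\eps$. It therefore starts outside the balls, and for small $\eps$ it satisfies the three conditions above. Hence $J$ decreases along it by at least $d'^3/(1+d')$. This is impossible for small $\eps$.
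\end{proof}

Let $\chi\in C^\infty(\R,[0,1])$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Fix $q\in(1,2^*_1-1)$, with $q=4$ if $b>0$. Set $f_n=0$ for $t\le0$ and
$$
f_n(x,t)=\chi(nt)\big(1-\chi(t/n)\big)\,n\int_1^{1+1/n}f(x,st)\,ds+\chi(t/n)\,t^q\qquad(t>0).
$$
Then $f_n\in C^1$, and $f_n\to f$ locally uniformly on $\overline\Omega\times[0,\infty)$. By (f$_3'$), $f$ is bounded below, so $|f|\le f+C$. It follows that, for large $n$, the functions $f_n$ satisfy $f_n\ge-C$ and (f$_1'$), (f$_2$), (f$_3'$), (f$_4$), all uniformly in $n$.

Let $I_n$ be the energy with nonlinearity $f_n$ and primitive $F_n$. Since $f_n=t^q$ for $t\ge2n$, the functional $I_n$ is of class $C^2$ on $H_0^1(\Omega)$ and satisfies the Palais--Smale condition. Let $\varphi_1>0$ be the first eigenfunction, with $\int\varphi_1=1$. By (f$_1'$) and (f$_2$), $I_n(u)\ge c\|\nabla u\|_2^2$ in a fixed neighbourhood of $0$. By (f$_3'$), $I_n(t\varphi_1)\le C$ for $t\ge0$, and $I_n(t\varphi_1)<0$ for large $t$. Lemma \ref{MP} now gives sets $\cC_n$ and critical points $u_n\in\partial\cC_n$ of index at most one, with
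\begin{equation}\label{level}
0<c\le I_n(u_n)\le C .
\end{equation}
Testing with $u_n^-$ shows that $u_n\ge0$. By elliptic regularity, $u_n\in W^{3,r}(\Omega)$ for all finite $r$.

\section{Behaviour of the approximating sequence}

\begin{proposition}[Boundedness]\label{bounded}
The sequence $\{u_n\}$ is bounded in $H_0^1(\Omega)$.
\end{proposition}

We argue by contradiction. Throughout this section we assume that $A_n:=\int|\nabla u_n|^2\to\infty$ along a subsequence. We often drop the index $n$, and constants do not depend on it.

\subsection{Preliminary estimates}
Put
$$
M=a+bA,\qquad g=f_n/M,\qquad\Phi=F_n(x,u)/M,\qquad\Psi=(\nabla_xF_n)(x,u)/M .
$$
Then $-\Delta u=g(x,u)$. The bound $f_n\ge-C$ and (f$_4$) give
\begin{equation}\label{struct}
|\Delta u|\le-\Delta u+C,\quad|(\nabla_xg)(x,u)|\le C(1+|\Delta u|),\quad\Phi\ge-Cu,\quad|\Psi|\le C(u+|\Phi|).
\end{equation}
Since $\int u\le C\sqrt A$, it follows from \eqref{level} that $\int|\Phi|\le CA$. Along a subsequence,
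\begin{equation}\label{measures}
\frac{|\nabla u|^2}Adx\rightharpoonup\omega,\qquad\frac\Phi Adx\rightharpoonup\varrho,\qquad\omega(\overline\Omega)=1,\qquad\varrho(\overline\Omega)=\begin{cases}1/2,&b=0,\\1/4,&b>0,\end{cases}
\end{equation}
where $\omega$ and $\varrho$ are nonnegative measures on $\overline\Omega$.

Testing the equation with $\varphi_1$ gives $M\lambda_1\int u\varphi_1=\int f_n(u)\varphi_1$. If $b=0$, then (f$_3'$) yields $\int u\varphi_1\le C$. If $b>0$, then $f_n\ge Tt^3-C_T$ for every $T$, and Jensen's inequality yields $\int u\varphi_1=o(\sqrt A)$. By \eqref{struct}, also $\int|\Delta u|\varphi_1=o(\sqrt A)$. The interior $W^{1,1}$ estimate for the Laplacian, together with (f$_2$), shows that
\begin{equation}\label{inmeasure}
|\nabla u|^2/A\to0\ \text{ in measure},\qquad\text{and}\qquad\Phi/A\to0\ \text{ in measure if }b=0 .
\end{equation}

Let $\nu$ be a smooth vector field on $\overline\Omega$ equal to $\nabla\delta$ near $\partial\Omega$. For every smooth field $X$, multiplication by $X\cdot\nabla u$ gives the Poho\v zaev identity
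\begin{equation}\label{poho}
\int_\Omega\Big(DX\,\nabla u\cdot\nabla u-\big(\tfrac12|\nabla u|^2-\Phi\big)\dv X+X\cdot\Psi\Big)=-\frac12\int_{\partial\Omega}|\nabla u|^2X\cdot\nu .
\end{equation}
The choice $X=\nu$ shows that
\begin{equation}\label{trace}
\int_{\partial\Omega}|\nabla u|^2\le CA .
\end{equation}

\subsection{Concentration}
For $\xi,\zeta\in H^1(\Omega)$ let
$$
Q(\xi,\zeta)=\int_\Omega\big(\nabla\xi\cdot\nabla\zeta-g_t(x,u)\xi\zeta\big),\qquad Q(\xi)=Q(\xi,\xi).
$$
We call $u$ \emph{stable} in a ball $B$ if $Q\ge0$ on $H_0^1(\Omega\cap B)$. Since
$$
I_n''(u)[\xi,\xi]=MQ(\xi)+2b\Big(\int\nabla u\cdot\nabla\xi\Big)^2,
$$
the form $Q$ has index at most two on $H^1_0(\Omega)$. So $u$ is stable in at least one of any three disjoint balls.

\begin{lemma}[Stable regions]\label{stable}
Suppose that $u_n$ is stable in $B$ along a subsequence, and let $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$. Then $\int\eta\,d\omega=0$. If $b=0$, then also $\int\eta\,d\varrho=0$.
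\end{lemma}
\begin{proof}
Set
$$
s=|\nabla u|,\qquad w=\nu\cdot\nabla u,\qquad\cA=\big(|D^2u|^2-|\nabla s|^2\big)^{1/2},\qquad Y=\int_\Omega s|D^2u|\eta .
$$

\noindent{\bf Step 1.} We prove that $\int\cA^2\eta^2\le C(Y+A)$. On $\partial\Omega$ we have $s=w$ and $\nabla u=w\nu$, so $(s-w)\eta\in H_0^1(\Omega\cap B)$. Moreover $\sum_i|\nabla(\eta\partial_iu)|^2=|\nabla(s\eta)|^2+\cA^2\eta^2$ almost everywhere. Expanding $Q((s-w)\eta)\ge0$, we obtain
\begin{equation}\label{stab}
\int_\Omega\cA^2\eta^2\le\sum_iQ(\eta\partial_iu)-Q\big(w\eta,(2s-w)\eta\big).
\end{equation}
For $\xi\in H^2(\Omega)$ we have
$$
Q(\xi,\zeta)=-\int_\Omega\zeta\,(\Delta+g_t)\xi-\int_{\partial\Omega}\zeta\,\partial_\nu\xi .
$$
We use this with $\xi=\eta\partial_iu$ and with $\xi=w\eta$. Since $\partial_\nu\nu=0$ on $\partial\Omega$, there we have
$$
\sum_i\eta\,\partial_iu\,\partial_\nu(\eta\partial_iu)=w\eta\,\partial_\nu(w\eta).
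$$
So the boundary terms in \eqref{stab} cancel. Also $(\Delta+g_t)\nabla u=-\nabla_xg$, so \eqref{struct} gives $|(\Delta+g_t)\xi|\le C(|D^2u|+s+1)$ for these $\xi$. As $|\zeta|\le Cs\eta$, the claim follows.

\smallskip
\noindent{\bf Step 2.} We prove that $Y\le CA$. Where $s>0$, take an orthonormal basis containing $e=\nabla u/s$. Since $|\nabla s|=|D^2u\,e|$, every entry of $D^2u$ other than $u_{ee}$ is bounded by $\cA$. Hence
$$
|D^2u|\le|\Delta u|+C\cA,\qquad\dv(s\nabla u)=s(\Delta u+u_{ee})\le2s\Delta u+Cs\cA .
$$
By \eqref{struct},
$$
2s|D^2u|\le-\dv(s\nabla u)+Cs(\cA+1).
$$
This also holds where $s=0$, because the $C^1$ field $s\nabla u$ has zero derivative there. We multiply by $\eta$ and integrate. By \eqref{trace} and Step 1,
$$
2Y\le\int_\Omega s^2|\nabla\eta|+\int_{\partial\Omega}s^2+C\int_\Omega s(\cA+1)\eta\le CA+C\sqrt{A(Y+A)} .
$$
Thus $Y\le CA$.

\smallskip
\noindent{\bf Step 3.} We have $|\nabla(s^2)|\le2s|D^2u|$ and $|\nabla\Phi|\le s|\Delta u|+|\Psi|$. By Step 2, the functions $\eta s^2/A$ and $\eta\Phi/A$ are bounded in $W^{1,1}(\Omega)$, hence relatively compact in $L^1(\Omega)$. The lemma now follows from \eqref{inmeasure}.
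\end{proof}

\subsection{Dilation}
\begin{proof}[Proof of Proposition \ref{bounded}]
Let $Z=\supp(\omega+\varrho)$ if $b=0$, and $Z=\supp\omega$ if $b>0$. If $Z$ contained three points, we could apply Lemma \ref{stable} in one of three disjoint balls centred at them, and reach a contradiction. So $Z$ has at most two points.

For small $r>0$ there is a smooth field $X_r$, tangent to $\partial\Omega$ and supported within distance $Cr$ of $Z$, such that
$$
X_r=0\ \text{ and }\ DX_r=\mathrm{Id}\ \text{ on }Z,\qquad r^{-1}|X_r|+|DX_r|+r|D^2X_r|\le C .
$$
To obtain it near $z\in Z$, take a chart $y$ centred at $z$, which flattens the boundary if $z\in\partial\Omega$, and pull back the field $(1-\chi(|y|/r))y$. We insert $X_r$ in \eqref{poho}, divide by $A$, and let first $n\to\infty$ and then $r\to0$. The result is $1-\frac N2+N\varrho(Z)=0$, that is,
\begin{equation}\label{atom}
\varrho(Z)=\frac12-\frac1N .
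\end{equation}
If $b=0$, this contradicts $\varrho(Z)=\varrho(\overline\Omega)=\frac12$.

Let $b>0$, so that $N=3$. By \eqref{measures} and \eqref{atom}, $\varrho(Z)=\frac16$ and $\varrho(\overline\Omega\setminus Z)=\frac1{12}$. Let $\phi_t$ be the flow of $X_r$ and $j_t=\det D\phi_t$. For $v\in H_0^1(\Omega)$ and $|t|\le\frac14$ put $\psi_v(t)=I_n(v\circ\phi_t^{-1})$. A change of variables gives
$$
\psi_v(t)=\frac a2D_v(t)+\frac b4D_v(t)^2-\int_\Omega F_n(\phi_t(y),v(y))\,j_t\,dy,\qquad D_v(t)=\int_\Omega|D\phi_t^{-T}\nabla v|^2j_t\,dy .
$$
In particular, for fixed $n$ and $r$, the map $v\mapsto\psi_v\in C^2[-\frac14,\frac14]$ is continuous.

The matrix $D\phi_t$, its inverse and their first two $t$-derivatives are bounded independently of $r$. We have $D\phi_t=e^t\,\mathrm{Id}$ on $Z$, and $D\phi_t=\mathrm{Id}$ outside $\supp X_r$. By (f$_4$) and Gronwall's lemma, the difference $F_n(\phi_t(y),u(y))-F_n(y,u(y))$ and its first two $t$-derivatives are bounded by $Cr(u+|F_n(y,u)|)$. Hence, as first $n\to\infty$ and then $r\to0$,
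$$
\frac{\psi_{u_n}(t)}{bA_n^2}\longrightarrow\psi_*(t):=\frac14e^{2t}-\frac16e^{3t}-\frac1{12}\qquad\text{in }C^2[-\tfrac14,\tfrac14].
$$
Here $\psi_*(0)=\psi_*'(0)=0$ and $\psi_*''<0$ on $[-\frac14,\frac14]$.

Fix $r$ small and then $n$ large. For every $v$ close to $u_n$, the function $\psi_v$ is concave and negative at both endpoints. Since $u_n\in\partial\cC_n$, we can take $v\in\cC_n$. By concavity, $\psi_v$ does not increase as $t$ moves from $0$ to one of the two endpoints. The corresponding path $v\circ\phi_t^{-1}$ stays in $\cC_n$ and reaches $\{I_n<0\}$. This contradicts Lemma \ref{MP}.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}\label{proof1}
Let $f_0$ be given by \eqref{f0}, and let $\eps=h_0^p/2$. The bounds on $f_0$ come from Lemma \ref{growth}. Let $f$ be as in the statement, so that $|f-f_0|\le\frac12\min\{h_0,|t|\}^p$, and let $u$ be a weak solution of \eqref{S}. Then $u$ is bounded and continuous, and $u=G[f(u)]$.

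In this proof the constants $C$ do not depend on $k$, $\sigma$, $\rho$, $f$ or $u$. We write $o(1)$ for quantities that tend to zero as $\rho\to0$ with $\sigma$ fixed, uniformly in $k$, $f$ and $u$. We assume that $C_0\rho^{2\al}\le\frac12$ and $\rho R^2\le\sigma/8$. Consider the statement
\begin{equation}\label{Ak}\tag{$A_k$}
|u(x)|\le h_k+C_0\rho^{2\al}\Big(\frac\rho{\dist(x,\Lambda_k)}\Big)^m\qquad\text{for all }x\in\Omega .
\end{equation}
It holds for large $k$, because $u$ is bounded. We show that $(A_k)$ implies $(A_{k-1})$ for $k\ge2$, and that $(A_1)$ implies $u=0$. Assume $(A_k)$ for some $k\ge1$, and write
$$
h=h_k,\qquad\ell=\ell_k,\qquad B_z=\overline B(z,\rho\ell)\ \ (z\in\Lambda_k),\qquad D=\bigcup_{z\in\Lambda_k}B_z .
$$

\smallskip
\noindent{\bf Step 1.} \emph{Bounds on the source.} If $z$ has generation $n>k$, then $\dist(S_z,\Lambda_k)\ge\sigma\ell_n/2$. So $|u|\le(\frac18+o(1))h_n<h_z$ on $S_z$, and $g_z(u)\equiv0$. For $z\in\Lambda_k$ we have $\mu_z\le h^p$ outside $B_z$. Hence
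\begin{equation}\label{out}
|u|\le2h,\qquad|f(u)|\le(2^p+1)h^p\qquad\text{in }\Omega\setminus D .
\end{equation}
Now let $z\in\Lambda_k$, $x\in B_z$, $t=|u(x)|$ and $\tau=g_z(x,t)$. If $\tau<\mu_z(x)$, then $t\le U_\tau^z(x)\le h+\frac12\tau^{1/p}$ by \eqref{pot}. If $\tau=\mu_z(x)$, then $(A_k)$ gives $t\le h+\frac12(\tau+h^p)^{1/p}$. In both cases $t^p\le\tau+2^ph^p$. Therefore
\begin{equation}\label{in}
|f(u)-g_z(u)|\le C_*h^p,\qquad|f(u)|+h^{p-1}|u|\le C\Big(\frac\rho{|x-z|}\Big)^{mp}\qquad\text{in }B_z .
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{The regular part.} Let $\phi=f(u)+h^{p-1}u$, so that $u=G_\ell\phi$, and set
$$
v=G_\ell[1_{\Omega\setminus D}\,\phi].
$$
By \eqref{out}, $|1_{\Omega\setminus D}\phi|\le Ch\ell^{-2\al}$ and $|v|\le Ch$. We claim that
\begin{equation}\label{close}
|u-v|\le o(1)h\ \text{ in }\Omega\setminus D,\qquad|e_z-v|\le o(1)h\ \text{ in }B_z\cup(\Omega\setminus D)\quad(z\in\Lambda_k).
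\end{equation}
By \eqref{in}, $\int_{B_z}|\phi|\le C(\rho\ell)^Nh^p$. Lemma \ref{lattice}, with $K=K_\ell$ and $s=\sigma\ell$, gives
\begin{equation}\label{far}
\sum_{|z-x|\ge\sigma\ell/2}G_\ell[1_{B_z}|\phi|](x)\le C(\rho/\sigma)^Nh .
\end{equation}
At most one $z\in\Lambda_k$ is missing from this sum. By \eqref{pot}, both $G_\ell[1_{B_z}|\phi|]$ and $G\mu_z$ are at most $C\rho^{2\al}h$ outside $B_z$. This proves \eqref{close} in $\Omega\setminus D$.

To prove it in $B_z$, let $w=G[1_{B_z}g_z(u)]$ and $\tilde e=u-w$. By \eqref{pot} with $\tau=h^p$, we have $|\tilde e-e_z|\le C_0\rho^{2\al}h$. Moreover
$$
(L+h^{p-1})(\tilde e-v)=1_{B_z}\big(f(u)-g_z(u)+h^{p-1}\tilde e\big)+1_{D\setminus B_z}\phi-1_{\Omega\setminus B_z}h^{p-1}w .
$$
We apply $G_\ell$, using \eqref{in}, \eqref{far} and $G_\ell1_{B_z}\le C(\rho\ell)^{2\al}$. This gives
$$
\sup_{B_z}|\tilde e-v|\le C\rho^{2\al}\Big(h+\sup_{B_z}|\tilde e|\Big)+C(\rho/\sigma)^Nh .
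$$
Since $\tilde e$ is bounded and $|v|\le Ch$, the supremum on the right can be absorbed, and \eqref{close} follows.

\smallskip
\noindent{\bf Step 3.} \emph{If $k\ge2$, then $|v|\le h_{k-1}/2$.} Suppose that $v(x_0)>h_{k-1}/2$; the other sign is treated in the same way. By Lemma \ref{modulus},
$$
v\ge h_{k-1}/4\ge2h_{k-2}\qquad\text{in }B(x_0,c_1\ell)\subset\Omega,
$$
where $c_1$ does not depend on $k$, $\sigma$, $\rho$, $f$ or $u$. We now fix $\sigma$ small in terms of $c_1$, $R$ and $N$. Then $B(x_0,c_1\ell/2)$ contains a point $z\in\sigma\ell_{k-2}(\Z^N\setminus R\Z^N)$, and $\delta(z)\ge c_1\ell/2\ge\sigma\ell_{k-2}$. So $z$ has generation $k-2$. The ball $S_z$ has radius $\rho R^2\ell$. It lies in $B(x_0,c_1\ell)$ and meets no $B_{z'}$ with $z'\ne z$. By \eqref{close},
$$
e_z\ge2h_z-o(1)h>h_z\qquad\text{on }S_z,
$$
contrary to Lemma \ref{trap}(ii).

\smallskip
\noindent{\bf Step 4.} \emph{If $k\ge2$, then $(A_{k-1})$ holds.} By Step 3 and \eqref{close}, we have $|u|\le h_{k-1}$ in $\Omega\setminus D$, and $|e_z|\le h_{k-1}$ in $B_z$ for all $z\in\Lambda_k$. If $z$ has generation $k$, then $B_z=S_z$. Lemma \ref{trap}(i) gives $g_z(u)\equiv0$, and so $|u|=|e_z|\le h_{k-1}$ in $B_z$. If $z\in\Lambda_{k-1}$, then \eqref{pot} gives
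$$
|u|\le h_{k-1}+G\mu_z\le h_{k-1}+C_0\rho^{2\al}\Big(\frac\rho{|x-z|}\Big)^m\qquad\text{in }B_z .
$$

\smallskip
\noindent{\bf Step 5.} \emph{Conclusion.} By induction, $(A_1)$ holds. The balls $S_z$ with $z\in\Lambda_1$ are disjoint. Hence Step 1 gives
$$
f(u)=\sum_{z\in\Lambda_1}g_z(u)+\psi,\qquad|\psi|\le C_*h_1^p .
$$
By \eqref{h0}, $|G\psi|\le h_0/4$. Since $\int\mu_z\le C(\rho\ell_0)^Nh_1^p$, Lemma \ref{lattice} with the kernel $K$ of \eqref{green2} shows that
$$
|e_z|\le h_0/4+\sum_{z'\in\Lambda_1\setminus\{z\}}G\mu_{z'}\le h_0/4+o(1)<h_z\qquad\text{on }S_z .
$$
By Lemma \ref{trap}(i), all the functions $g_z(u)$ vanish. Thus $|u|=|G\psi|\le h_0$ and $|f(u)|\le2|u|^p$. Using \eqref{h0} once more,
$$
\|u\|_\infty\le2\|G1\|_\infty h_0^{p-1}\|u\|_\infty\le\tfrac14\|u\|_\infty,
$$
and so $u=0$. \qed

\subsection{Proof of Theorem \ref{T2}}
(i) Let $(\lambda,\varphi)$ be the first eigenpair of $L$. By \eqref{green}, $\varphi\asymp\delta^\al$. Suppose that $0\le u\in C(\overline\Omega)$ satisfies $u=G[f(u)+s]$ with $s\ge0$. Testing with $\varphi$ and using $f\ge2\lambda t-C$, we get $|f(u)+s|_1\le C$, and in particular $s\le C$. Lemma \ref{weighted} gives $\|u\|_\infty^{p_*}\le C(1+\|f(u)\|_\infty)$. Since $f=o(t^{p_*})$, we get $\|u\|_\infty\le C$. By (f$_1$), the equations $u=\beta G[f(u)]$ with $0\le\beta\le1$ have no small nonzero solutions. In the cone of nonnegative functions, the fixed point index of $u\mapsto G[f(u)]$ is therefore $1$ on small balls and $0$ on large balls. This gives a positive solution.

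\smallskip
(ii) Let $f$ be given by \eqref{fb}, with $\eps$ small, and suppose that $u$ is a positive solution. It is bounded and continuous. By \eqref{Theta}, $\Theta(u)$ is bounded and vanishes near $0$. By \eqref{mass}, $|\Theta(u)k(u)|_1\le C_1$. Put $\mathfrak m=\eps|u|_q^q$.

Suppose first that $\mathfrak m\le2$. Then $|u|_q\le C_2$. Let $\tau<\infty$ be the least number with $\Theta(u)\le\theta_\tau$. Then $u$ is a subsolution of \eqref{leaf} with $\beta=0$, and Lemma \ref{leaves} gives
$$
u\le U_{\tau,0}<W_\tau\qquad\text{in }\Omega .
$$
If $\tau>0$, then $u\le W_{\tau'}$ on the compact set $\supp\theta_\tau$ for some $\tau'<\tau$. This gives $\Theta(u)\le\theta_{\tau'}$, contrary to minimality. So $\tau=0$ and $u\le U_{0,0}=0$, which is absurd.

Suppose now that $\mathfrak m>2$. By Lemma \ref{weighted}, $|u|_q\le C\mathfrak m$. Hence $\mathfrak m\le C\eps\mathfrak m^q$, and
$$
u\ge c\,\mathfrak m\,\delta^\al\ge c\,\eps^{-1/(q-1)}\delta^\al,
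$$
with constants independent of $\eps$ and $u$. For small $\eps$ we get $u\ge t_0$ on $\supp\kappa$, so the last term of \eqref{leaf} vanishes at $u$. Since $\Theta(u)$ is bounded and $\theta$ is not, there is a largest $\tau<\infty$ with $\Theta(u)\ge\theta_\tau$. Then $u$ is a supersolution of \eqref{leaf} with $\beta=1$, and so
$$
u\ge U_{\tau,1}>W_\tau\qquad\text{in }\Omega .
$$
Thus $u\ge W_{\tau'}$ on $\supp\theta_{\tau+1}$ for some $\tau'\in(\tau,\tau+1)$. This gives $\Theta(u)\ge\theta_{\tau'}$, contrary to maximality. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $u_n$ be the critical points found in Section \ref{perturbed}. By Proposition \ref{bounded}, along a subsequence, $u_n\to u\ge0$ weakly in $H_0^1(\Omega)$ and almost everywhere, and $M_n=a+bA_n$ converges to a positive limit. Since (f$_2$) holds uniformly in $n$, the functions $|f_n(u_n)|^{2N/(N+2)}$ are equi-integrable. By Vitali's theorem, $f_n(u_n)\to f(u)$ in $L^{2N/(N+2)}(\Omega)$. Hence
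$$
u_n=M_n^{-1}(-\Delta)^{-1}f_n(u_n)
$$
converges strongly in $H_0^1(\Omega)$, and $u$ solves \eqref{K}. By \eqref{level}, $I(u)>0$, so $u\ne0$. Finally, $u$ is bounded and $f(x,t)\ge-Ct$ for $t\ge0$, so the strong maximum principle gives $u>0$. \qed

\end{document}
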